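# Finite Approximations of Stochastic Hybrid Systems: A Dimension-Free Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine how many states a finite abstraction of a stable stochastic hybrid system needs. The abstraction must reproduce every closed-loop behavior of the system, and conversely, with mean output error at most $\varepsilon$ at all sampling times. In the first part, we show that every exponentially contracting system with $m$ inputs and $q$ outputs has such an abstraction, a Markov decision process with $\exp(O((m+q)\log^2(1/\varepsilon)))$ states. The dynamics may be nonlinear, the noise need not be small, and the dimensions of the state and of the noise do not enter the bound. Under a small-gain condition, neither does the number of subsystems. In the second part, we prove two lower bounds. The first shows that the exponent above is optimal up to a constant factor. The second shows that stochastic simulation functions cannot deliver the result: any abstraction certified by one may need a number of states that is a tower of exponentials of height proportional to $\log(1/\varepsilon)$.

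## 1. Introduction

Stochastic hybrid systems combine continuous dynamics with noise and random jumps. A common way to design controllers for them is to pass to a simpler model, called an abstraction, solve the problem there, and carry the solution back with a quantified error. The main obstacle is the size of the abstraction, which typically grows exponentially with the dimension $n$ of the state.

Many constructions have been proposed; see the survey [LSAZ22]. Those based on partitions of the state space, such as [AKLP10, ZMMAL14], have on the order of $\varepsilon^{-n}$ states or more. Zamani, Rungger and Mohajerin Esfahani [ZRM15], building on [JP09], attack this growth in two ways. They compose stochastic simulation functions under a small-gain condition, and they reduce the dimension of jump linear systems that have suitable invariant subspaces. Compositional and factored constructions continue to be developed [NMSA26, SSSJS26]. All of this leaves a basic question. If a stable stochastic system has few inputs and outputs, must an accurate abstraction grow with $n$ at all?

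In this paper we show that it need not. For every system that contracts at rate $\rho$ per sampling period, we construct a finite Markov decision process (MDP) with state set $\hat X$ such that, as $\varepsilon\to0$,

$$\log|\hat X|=O\Big((m+q)\,\frac{\log^2(1/\varepsilon)}{\log(1/\rho)}\Big).$$

This single MDP matches the system, in both directions, for all randomized and history-dependent state-feedback controllers and over the infinite horizon (Theorem 3.2). The result applies to small-gain networks of any size (Theorem 5.1).

We then show that this order is already necessary for deterministic linear systems (Theorem 6.1). Thus noise, jumps and nonlinearity do not change the worst-case order of $\log|\hat X|$. Finally, we exhibit jump systems of dimension $n$, with one output, for which every abstraction certified by a simulation function needs $\frac12e^{n/16}$ states, at a precision $\varepsilon$ such that $n$ is a tower of height proportional to $\log(1/\varepsilon)$ (Theorem 6.2). For these systems the exponential dependence on $n$ is caused entirely by the method of certification.

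The closest earlier work is [ZTA16], which, like [LGG13] for deterministic systems, uses recent inputs as abstract states. We borrow this idea. The models of [ZTA16] have deterministic transitions and describe open-loop inputs. Their outputs are either random variables or noise-free values whose accuracy is limited by the noise. They do not describe what feedback can achieve by reacting to the noise, which is the difficulty addressed here. Sparse sampling [KMN02] gives dimension-free bounds for one given discounted reward, and [NJ00] gives bounds that are uniform over policy classes of bounded complexity. Here both the objectives and the controllers range over classes of unbounded complexity. Information-theoretic lower bounds for abstractions of autonomous deterministic systems appear in [DG25].

Three further ideas come from other fields. Generating noise from a randomly labeled shift register is the device of trellis source coding [Gra77]. The reason it works here, that an observer who learns few bits about the register cannot exploit it, is the principle behind the generator of [NZ96]. The example in Theorem 6.2 is modeled on Vershik's nonstandard filtrations [Ver95].

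## 2. Stochastic Hybrid Systems

### 2.1. Notation

We write $\|\cdot\|$ for the Euclidean norm, $|A|$ for cardinality, $[a;b]$ for an interval of integers, $v_{a:b}$ for $(v_a,\dots,v_b)$, and $v_+$ for $\max\{v,0\}$. Logarithms are natural. The letter $C$ denotes absolute constants.

All spaces are standard Borel and all maps are measurable. Probability spaces may be enlarged by independent randomness. We use the standard facts that kernels can be disintegrated, that a kernel can be realized as a function of its argument and an independent uniform variable, and that couplings with a common marginal can be glued [Kal21].

### 2.2. Stochastic hybrid systems

As in [ZRM15], we consider systems

$$\mathrm d\xi=f(\xi,u)\,\mathrm dt+\sigma(\xi)\,\mathrm dW+r(\xi)\,\mathrm dP,\qquad y=h(\xi),\tag{2.1}$$

with state in $\mathbb R^n$ and output in $\mathbb R^q$. Here $f,\sigma,r$ are globally Lipschitz, and $W$ and $P$ are a Brownian motion and a Poisson process of arbitrary dimensions. The input lies in a compact subset $U$ of the unit ball of $\mathbb R^m$.

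As is customary for finite abstractions, we fix a sampling period $\tau>0$ and hold the input at a value $u_t$ during the $t$-th period. The states $x_t=\xi(t\tau)$ then form an MDP in the following sense.

**Definition 2.1.** An *MDP* $\Sigma$ consists of a state space $X$, an input set $U$, a transition kernel $\mathsf P$, an initial distribution, and an output map $h:X\to\mathbb R^q$. It is *finite* if $X$ and $U$ are finite.

A *run* is a process $(x_t,u_t)$ on some filtered probability space such that $x_0$ has the initial distribution, $x_t$ is $\mathcal F_t$-measurable, $u_t$ is $\mathcal F_{t-1}$-measurable, and

$$\mathbb P(x_t\in\cdot\mid\mathcal F_{t-1})=\mathsf P(x_{t-1},u_t;\cdot).$$

Its *trace* is the sequence $z_t=(u_t,y_t)$, $t\ge1$, where $y_t=h(x_t)$.

In law, runs are exactly the closed loops of randomized controllers that observe the whole history of the state.

## 3. Abstractions and Main Result

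**Definition 3.1.** A run of $\Sigma$ and a run of $\hat\Sigma$ are *$\varepsilon$-close* if the laws of their traces can be coupled so that

$$\mathbb E\|y_t-\hat y_t\|\le\varepsilon\qquad\text{for all }t\ge1.\tag{3.1}$$

We call $\hat\Sigma$ an *$\varepsilon$-abstraction* of $\Sigma$ if every run of $\hat\Sigma$ is $\varepsilon$-close to some run of $\Sigma$ (*soundness*) and every run of $\Sigma$ is $\varepsilon$-close to some run of $\hat\Sigma$ (*completeness*).

Soundness is a time-uniform moment bound of the kind given by [ZRM15, Theorem 3.5], except that the coupling is not prescribed in advance. Completeness ensures that no achievable behavior is lost. Together they form an approximate version of trace distribution equivalence [Seg95].

Our stability hypothesis says, in essence, that the system has a simulation function to itself.

**Assumption 1.** The initial state is a point $x_*$. There exist constants $0<\rho<1$ and $c\ge1$, a function $V:X\times X\to\mathbb R_{\ge0}$ with $V(x,x)=0$, and a kernel $\Pi(x,u,x',u';\cdot)$ on $X\times X$ with marginals $\mathsf P(x,u;\cdot)$ and $\mathsf P(x',u';\cdot)$, such that

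$$\|h(x)-h(x')\|^2\le cV(x,x'),\qquad V(x,x'')\le c\big(V(x,x')+V(x',x'')\big),\tag{3.2}$$

$$\int V\,\mathrm d\Pi(x,u,x',u';\cdot)\le\rho V(x,x')+c\|u-u'\|\tag{3.3}$$

for all arguments, and

$$\mathbb E\,V(x_t,x_*)\le c\qquad\text{for every run and every }t.\tag{3.4}$$

For (2.1), the usual choice of $\Pi$ drives two copies with the same $W$ and $P$. Then (3.3) is incremental input-to-state stability; see Section 5. This covers every mean-square stable jump linear system, with no condition on invariant subspaces. Other couplings cover systems that are not incrementally stable. For instance, if $h$ is bounded and $\mathsf P$ satisfies Doeblin's condition and is Lipschitz in $u$ in total variation, one takes a maximal coupling and $V(x,x')=\mathbf 1\{x\ne x'\}$.

The following theorem is the main result of the paper.

**Theorem 3.2.** *Let $\Sigma$ satisfy Assumption 1, let $0<\varepsilon\le\frac12$, and put $\ell=\log\frac{2c}{(1-\rho)\varepsilon}$. Then $\Sigma$ has a finite $\varepsilon$-abstraction $\hat\Sigma$ whose state set satisfies*

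$$\log|\hat X|\le C\,(m+q)\,\ell\,\Big(1+\frac{\ell}{\log(1/\rho)}\Big).\tag{3.5}$$

*Its input set is a subset $\hat U\subseteq U$ with $\log|\hat U|\le Cm\ell$. The couplings can be chosen so that, almost surely, $u_t=\hat u_t$ for soundness and $\|u_t-\hat u_t\|\le\varepsilon$ for completeness.*

The proof is given in Section 4. The constant $c$ enters only through its logarithm. Hence, even if $c$ grows polynomially with $n$, the size is $\exp(O(\log^2(n/\varepsilon)))$ for fixed $m,q,\rho$.

The next corollary spells out the consequence for synthesis.

**Corollary 3.3.** *Let $\hat\Sigma$ be an $\varepsilon$-abstraction of $\Sigma$, and let suprema range over all runs.*

*(i) If $F$ is a bounded function of the output sequence with $|F(y)-F(y')|\le\sum_tw_t\|y_t-y'_t\|$, then*
$$\big|\sup\mathbb EF(y)-\sup\mathbb EF(\hat y)\big|\le\varepsilon\sum_tw_t.$$

*(ii) Let $A\subseteq(\mathbb R^q)^T$ be closed, and let $A^\lambda$ be its closed $\lambda$-neighborhood in the distance $\max_t\|y_t-y'_t\|$. Then*
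$$\sup\mathbb P(y_{1:T}\in A^\lambda)\ge\sup\mathbb P(\hat y_{1:T}\in A)-T\varepsilon/\lambda,$$
*and the same holds with the two systems exchanged.*

*Proof.* Apply (3.1), together with Markov's inequality and a union bound for (ii). ∎

**Remark 3.4.** If $\Sigma$ starts from another state $a$, coupling it through $\Pi$ with a copy started from $x_*$ shows that the same abstraction works, with error $\varepsilon+\sqrt{c\rho^tV(a,x_*)}$ at time $t$.

## 4. Construction of Abstractions

Stability will allow us to replace $\Sigma$ by a system whose output depends only on recent inputs and noise. That noise still has arbitrary dimension, and the controller sees all of it. The main step is to replace it by a small finite source.

### 4.1. Systems with finite memory

In this subsection $U$ and $Y$ are finite sets and $K=|U||Y|$.

**Definition 4.1.** A *system $\Gamma$ with memory $H\ge2$* is given by a probability $\nu$ on a space $\Xi$ and by $Y$-valued maps $g_t$, with $g_{t+H}=g_t$ for $t\ge H$. Its output is

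$$y_t=g_t(u_{t-H+1:t},\,\omega_{t-H+1:t}),$$

where entries with index at most $0$ are omitted. In a run, $u_t$ is $\mathcal F_{t-1}$-measurable, and $\omega_t$ is $\mathcal F_t$-measurable, has law $\nu$, and is independent of $\mathcal F_{t-1}$.

No regularity is required of $g_t$.

Fix an integer $M$. A *codebook* consists of $2H$ tables

$$\chi_j:[1;M]^H\times[1;M]\to\Xi,$$

indexed by $j$ modulo $2H$. Let the *seeds* $s_t$, $t>-2H$, be independent and uniform on $[1;M]$. We define $\hat\Gamma$ by feeding the same maps $g_t$ with the noise

$$\hat\omega_t=\chi_t(s_{t-H:t-1},\,s_t).\tag{4.1}$$

This is a finite MDP. Its state consists of $u_{t-H+1:t}$ (padded arbitrarily at the start), $s_{t-2H+1:t}$, and a clock that counts up to $H$ and then runs modulo $2H$. It has at most

$$3H\,|U|^HM^{2H}\tag{4.2}$$

states.

**Theorem 4.2.** *Let $0<\delta<1$ and $M=\lceil(14KH/\delta)^6\rceil$. Draw all entries of the codebook independently from $\nu$. With probability at least $1-\delta$, the following holds. The trace of every run of either $\Gamma$ or $\hat\Gamma$ can be coupled with the trace of some run of the other so that, for all $t\ge1$,*

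$$u_t=\hat u_t\ \text{ almost surely},\qquad\mathbb P(y_t\ne\hat y_t)\le\delta.$$

The idea is as follows. For any given content of the register $s_{t-H:t-1}$, some objectives can tell the $M$ possible values of $\hat\omega_t$ from true noise. However, each objective can do so for only a tiny fraction of the contents. Since the trace gains one of $K$ symbols per step while the register gains one of $M$, the trace cannot reveal enough about the register to exploit these exceptions.

The proof requires two lemmas, whose proofs are in the Appendix.

For the first, let $I$ and $B$ be finite sets and let $\vartheta_1,\dots,\vartheta_d$ be independent random variables. Call $p=(u_1,\vartheta_1,\dots,u_d,\vartheta_d)$ a *path*. Fix a map $\lambda(p,e)\in B$, where $e\in I\times[1;M]\times\Xi$. Let $\mathcal G_\lambda$ be the class of all functions

$$G(e)=\max_{u_1\in U}\mathbb E_{\vartheta_1}\cdots\max_{u_d\in U}\mathbb E_{\vartheta_d}\,\Psi\big(p,\lambda(p,e)\big),\tag{4.3}$$

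where $\Psi$ is bounded and $|\Psi(p,b)-\Psi(p,b')|\le1$ for all $p,b,b'$. For a table $\chi:I\times[1;M]\to\Xi$ and $\alpha\in I$, put

$$\operatorname{err}_G(\alpha)=\frac1M\sum_{s=1}^M\Big(G\big(\alpha,s,\chi(\alpha,s)\big)-\int G(\alpha,s,\omega)\,\nu(\mathrm d\omega)\Big).$$

**Lemma 4.3.** *If the entries of $\chi$ are independent with law $\nu$, then for every $\eta>0$,*

$$\mathbb E\sup_{G\in\mathcal G_\lambda}\frac1{|I|}\sum_{\alpha\in I}\big(|\operatorname{err}_G(\alpha)|-\eta\big)_+\le2e^{-2M\eta^2}+6\,(3|U|)^d\sqrt{|B|/|I|}.$$

For the second, call $F:(U\times Y)^T\to\mathbb R$ an *objective with weights* $w_1,\dots,w_T\ge0$ if changing $y_t$ alone changes $F$ by at most $w_t$. The dependence on the inputs is unrestricted. Set $w_t=0$ for $t>T$. Let $\operatorname{val}^0(F)$ and $\operatorname{val}^1(F)$ be the suprema of $\mathbb EF$ over the runs of $\Gamma$ and of $\hat\Gamma$, respectively.

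**Lemma 4.4.** *Fix a codebook. Suppose that, for all horizons $T$ and all objectives,*

$$|\operatorname{val}^0(F)-\operatorname{val}^1(F)|\le\delta\sum_tw_t.\tag{4.4}$$

*Then the couplings in Theorem 4.2 exist.*

*Proof of Theorem 4.2.* We prove (4.4). Put $\eta=\delta/(4H)$ and $d=2H-1$. In Steps 1 and 2 the codebook and the objective $F$ are fixed.

*Step 1: a greedy controller.* Take the seeds and the true noise independent on one probability space. Write $\vartheta_t=(s_t,\omega_t)$, $\omega^0_t=\omega_t$ and $\omega^1_t=\hat\omega_t$. Fix $i\in\{0,1\}$.

Let $J_t(z_{1:t};v_{t-H+2:t},s_{t-H+1:t})$ be the optimal expected value of $F$ when the trace so far is recorded as $z_{1:t}$, the noise values fed so far are $v$, and the noise $\omega^{1-i}$ is fed from time $t+1$ on. Formally, $J_t=F(z_{1:T})$ for $t\ge T$, and

$$J_{t-1}=\max_{u_t}Q_t^{1-i}(u_t),\qquad Q^k_t(u_t)=\mathbb E_{\vartheta_t}J_t\quad(k=0,1),\tag{4.5}$$

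where in $Q^k_t$ the function $J_t$ is evaluated at

$$v_t=\omega^k_t,\qquad z_t=\big(u_t,\ g_t(u_{t-H+1:t},v_{t-H+1:t})\big).$$

These functions are defined for all arguments, whether or not the recorded outputs agree with $v$. By backward induction, $\mathbb EJ_0=\operatorname{val}^{1-i}(F)$. Since recorded outputs do not affect the dynamics, changing a recorded output $y_{t'}$ changes $J_t$ by at most $w_{t'}$.

Now feed the system with $v_t=\omega^i_t$ at all times, and let $u_t$ be the first maximizer in (4.5). This is a run of $\Gamma$ if $i=0$ and of $\hat\Gamma$ if $i=1$. Along it,

$$\mathbb E[J_t-J_{t-1}]=\mathbb E\big[Q^i_t(u_t)-Q^{1-i}_t(u_t)\big].$$

Summing over $t$ gives

$$\operatorname{val}^i(F)\ge\mathbb EF\ge\operatorname{val}^{1-i}(F)-\sum_{t=1}^T\mathbb E\big|Q^1_t(u_t)-Q^0_t(u_t)\big|.\tag{4.6}$$

*Step 2: one term of the sum.* Fix $t$ and split the past as follows:

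$$\alpha=s_{t-H:t-1},\qquad o=(s_{t-2H+1:t-H-1},\ \omega_{t-H+1:t-1}),$$

$$z^{\rm old}=(y_{1:t-H-1},\ u_{1:t-H}),\qquad z^{\rm new}=(y_{t-H:t-1},\ u_{t-H+1:t}).$$

The variable $z^{\rm old}$ is determined by seeds and noise with index less than $t-H$. Hence $\alpha$ is uniform on $I=[1;M]^H$ and independent of $(o,z^{\rm old})$. The variable $z^{\rm new}$ may depend on $\alpha$, but it takes at most $K^H$ values. The noise values $v_{t-H+1:t-1}$ are determined by $(o,\alpha)$.

Fix values of $o$, $z^{\rm old}$ and $z^{\rm new}$. Then $J_t$, with $y_t$ computed from $g_t$, is a function $G(\alpha,s_t,v_t)$, and

$$Q^1_t(u_t)-Q^0_t(u_t)=\operatorname{err}_G(\alpha)$$

for the table $\chi_t$.

Apply (4.5) $d$ times to express $G$ through $J_{t+d}$, along paths

$$p=(u_{t+1},\vartheta_{t+1},\dots,u_{t+d},\vartheta_{t+d}).$$

Apart from the trace, the arguments of $J_{t+d}$ are $v_{t+H+1:t+d}$ and $s_{t+H:t+d}$. By (4.1), these are determined by $p$. Therefore $J_{t+d}=\Psi(p,y_{t:t+d})$, where $\Psi$ varies in its second argument by at most

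$$\bar w_t=w_t+\dots+w_{t+d}.$$

Moreover, $y_{t:t+d}=\lambda(p,(\alpha,s_t,v_t))$ for a map $\lambda$ with values in $B=Y^{2H}$. This map is determined by $t,i,o,z^{\rm new}$ and by the tables $\chi_{t'}$ with $t-H<t'\le t+d$ and $t'\ne t$. None of these indices is congruent to $t$ modulo $2H$. Thus *$\lambda$ does not depend on $F$, on $z^{\rm old}$, or on the table $\chi_t$*.

If $\bar w_t=0$, then $G$ is constant. Otherwise $G/\bar w_t\in\mathcal G_\lambda$. Define

$$D_{t,i}=\mathbb E_o\sum_{z^{\rm new}}\ \sup_{G'\in\mathcal G_\lambda}\ \frac1{|I|}\sum_{\alpha\in I}\big(|\operatorname{err}_{G'}(\alpha)|-\eta\big)_+,$$

where the outer sum runs over all possible values of $z^{\rm new}$. Use $|a|\le\eta+(|a|-\eta)_+$, bound the last term at the actual value of $z^{\rm new}$ by the sum over all values, and average over $\alpha$ given $(o,z^{\rm old})$. This yields

$$\mathbb E\big|Q^1_t(u_t)-Q^0_t(u_t)\big|\le\bar w_t\,(\eta+D_{t,i}).\tag{4.7}$$

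The number $D_{t,i}$ depends on the codebook but not on $F$ or $T$.

*Step 3: choice of the codebook.* Condition on $o$ and on all tables other than $\chi_t$, and apply Lemma 4.3. Since $|U|^2|Y|\le K^2$, we obtain

$$\mathbb ED_{t,i}\le2K^He^{-2M\eta^2}+6\big(9K^3/\sqrt M\big)^H.$$

Put $a=KH/\delta\ge1$. Then $K^H\le e^a$ and $2M\eta^2\ge14^6a^4/8$, so the first term is at most $1/(48a^2)\le\delta^2/(48H^2)$. The second is at most $54\delta^3/(14H)^3\le\delta^2/(48H^2)$.

By periodicity, $D_{t+2H,i}=D_{t,i}$ for $t>H$, so only $6H$ pairs $(t,i)$ need to be considered. By Markov's inequality, the probability that some $D_{t,i}$ exceeds $\eta$ is at most

$$6H\cdot\frac{\delta^2}{24H^2}\cdot\frac1\eta=\delta.$$

For every other codebook, (4.6) and (4.7) give

$$\operatorname{val}^{1-i}(F)-\operatorname{val}^i(F)\le2\eta\sum_t\bar w_t\le4H\eta\sum_tw_t=\delta\sum_tw_t$$

for both values of $i$ and all objectives. This is (4.4). ∎

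### 4.2. Proof of Theorem 3.2

Put

$$\theta=\frac{\varepsilon^2}{80c^3},\qquad L=\Big\lceil\frac{\log(1/\theta)}{\log(1/\rho)}\Big\rceil,\qquad R=\frac{8c^2}{\varepsilon}.$$

Let $\hat U\subseteq U$ be a $(1-\rho)\theta$-net of $U$, with nearest-point map $u\mapsto[u]$. Let $Y$ be an $\varepsilon/8$-net of the ball of radius $R$ around $h(x_*)$, contained in this ball and containing its center. Let $[y]_Y$ be a nearest point of $Y$ if $y$ is in the ball, and $h(x_*)$ otherwise. By the usual volume bound, we can arrange

$$\log|\hat U|\le Cm\ell,\qquad\log|Y|\le Cq\ell.$$

*Step 1: a system with finite memory.* Realize $\Pi(a,u,b,u;\cdot)$ as the law of $(a',b')$, where

$$b'=\phi(b,u,\omega),\qquad a'=\psi(a,b,u,\omega),$$

and $\omega$ has a fixed law $\nu$. To do so, take $\omega$ uniform on $[0,1]^2$, draw $b'$ with the first coordinate, and draw $a'$ given $b'$ with the second.

Start from $a_0=b_0=x_*$. At time $t$, compute $(a'_t,b'_t)$ from $(a_{t-1},b_{t-1})$, an input in $\hat U$, and $\omega_t$. Then set

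$$(a_t,b_t)=\begin{cases}(b'_t,\,x_*)&\text{if }L\text{ divides }t,\\(a'_t,\,b'_t)&\text{otherwise.}\end{cases}$$

For $j\ge1$ and $jL\le t<(j+1)L$, the state $a_t$ is a function of the inputs and noise at times $(j-1)L+1,\dots,t$, because $\phi$ does not involve $a$. This function depends on $t$ only modulo $L$. Hence the output $[h(a_t)]_Y$ defines a system $\Gamma$ with memory $H=2L$.

Each $a_t$ is the state of a run of $\Sigma$ started from $x_*$ at a multiple of $L$. By (3.4) and (3.2),

$$\mathbb EV(a_t,x_*)\le c,\qquad\mathbb E\big\|h(a_t)-[h(a_t)]_Y\big\|\le\frac\varepsilon8+\frac{c^2}R=\frac\varepsilon4.\tag{4.8}$$

*Step 2: comparison of $\Gamma$ with $\Sigma$.* Given $(x,a,b)$ and $u\in U$, draw $\omega$ from $\nu$ and compute $(a',b')$ with input $[u]$. Then draw $x'$ from the conditional law of the first coordinate of $\Pi(x,u,a,[u];\cdot)$, given that the second equals $a'$. The resulting joint kernel for $(x',\omega)$ has marginals $\mathsf P(x,u;\cdot)$ and $\nu$.

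Given a run of $\Sigma$, we draw each $\omega_t$ from this kernel conditionally on $x_t$, using fresh randomness. This produces a run of $\Gamma$ with inputs $[u_t]$. Given a run of $\Gamma$, we likewise draw $x_t$ conditionally on $\omega_t$, and obtain a run of $\Sigma$ with the same inputs. In both cases the joint process follows the joint kernel in the enlarged filtration.

Let $e_t=\mathbb EV(x_t,a_t)$, so that $e_0=0$. By (3.3), $e_t\le e_{jL}+c\theta$ for $jL\le t<(j+1)L$. At $t=(j+1)L$, (3.3), (4.8) and $\rho^L\le\theta$ give

$$\mathbb EV(x_t,a'_t)\le\theta e_{jL}+c\theta,\qquad\mathbb EV(a'_t,b'_t)\le c\theta.$$

Since $a_t=b'_t$ and $c\theta\le\frac12$, (3.2) implies

$$e_{(j+1)L}\le\tfrac12e_{jL}+2c^2\theta.$$

Therefore $e_{jL}\le4c^2\theta$ for all $j$, and $e_t\le5c^2\theta$ for all $t$. Together with (3.2) and (4.8), this gives

$$\mathbb E\big\|h(x_t)-[h(a_t)]_Y\big\|\le\sqrt{5c^3\theta}+\frac\varepsilon4=\frac\varepsilon2.$$

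*Step 3: the finite abstraction.* Apply Theorem 4.2 to $\Gamma$ with $\delta=\varepsilon/(4R)$, and let $\hat\Sigma=\hat\Gamma$ for a successful codebook. Since $Y$ has diameter at most $2R$, the couplings of that theorem have mean output error at most $\varepsilon/2$. Gluing them to those of Step 2 proves soundness and completeness, with the stated relations between the inputs.

Finally, $H\le2+C\ell/\log(1/\rho)$. As $\log(1/\rho)\ge1-\rho$, we have $\log(H/\delta)\le C\ell$, and so $\log M\le C(m+q)\ell$. Now (3.5) follows from (4.2). ∎

**Remark 4.5.** When $\Pi$ uses common noise, $\omega_t$ can be taken to be the increments of $(W,P)$ over one period. The transition graph of $\hat\Sigma$ is a shift register, and each state is labeled by one simulation of (2.1) over fewer than $H$ periods. No partition of $\mathbb R^n$ is needed.

For a given objective, Step 1 of the proof of Theorem 4.2, with $i=0$, provides an explicit refined controller. It observes $\omega_t$, or draws it conditionally on the observed states, and it simulates the seeds itself. It evaluates (4.5) by looking $H$ steps ahead, after which $J_t$ is the value function of the finite abstraction. The refinement of an arbitrary abstract controller, with no objective specified, rests instead on the duality argument of Lemma 4.4.

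## 5. Compositionality Result

We now show that Assumption 1 can be verified subsystem by subsystem, with constants that do not involve the size of the network.

Let (2.1) be an interconnection of $N$ subsystems as in [ZRM15, Section 4], with state $x=[x^1;\dots;x^N]$. Here $m$ and $q$ count only external inputs and outputs. Let $\mathcal L$ be the generator of two copies of the network driven by the same $W$ and $P$.

Suppose that each subsystem has a twice continuously differentiable function $V_i(x^i,x'^i)$ whose square root is a pseudometric, for example a positive semidefinite quadratic form in $x^i-x'^i$. Suppose also that

$$\mathcal LV_i\le-\Lambda_{ii}V_i+\sum_{j\ne i}\Delta_{ij}V_j+\gamma\|u-u'\|,\qquad\int V_i(x^i,x^i_*)\,\mathsf P(x_*,u;\mathrm dx)\le\gamma\tag{5.1}$$

for all states and inputs. Here $\Lambda$ is diagonal, and $\Delta$ is nonnegative with zero diagonal.

**Theorem 5.1.** *Assume (5.1). Suppose that a probability vector $\mu$ and a constant $\kappa>0$ satisfy the small-gain condition*

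$$\mu^T(-\Lambda+\Delta)\le-\kappa\mu^T,$$

*and that $V=\sum_i\mu_iV_i$ satisfies $\|h(x)-h(x')\|^2\le\gamma V(x,x')$. Then the conclusion of Theorem 3.2 holds with*

$$\rho=e^{-\kappa\tau},\qquad c=\max\Big\{2,\ \frac\gamma\kappa,\ \frac{\gamma}{(1-\sqrt\rho)^2}\Big\}.$$

*In particular, the bound depends neither on $N$ nor on the dimensions of the subsystems.*

*Proof.* By Minkowski's inequality, $\sqrt V$ is a pseudometric, which gives (3.2). Summing (5.1), as in [ZRM15, Theorem 4.2], gives $\mathcal LV\le-\kappa V+\gamma\|u-u'\|$. Dynkin's formula, with localization and Fatou's lemma, yields (3.3).

To obtain (3.4), couple the step from $x_{t-1}$ to $x_t$ with a step from $x_*$ under the same input. Minkowski's inequality gives

$$\sqrt{\mathbb EV(x_t,x_*)}\le\sqrt\rho\,\sqrt{\mathbb EV(x_{t-1},x_*)}+\sqrt\gamma,$$

and (3.4) follows by induction. ∎

**Remark 5.2.** As an illustration, consider

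$$\mathrm d\xi^i=\Big(-3\xi^i+\sum_{j\ne i}a_{ij}\tanh\xi^j+b_iu\Big)\mathrm dt+\mathrm dW^i,\qquad y=\xi^1,$$

with $\sum_j|a_{ij}|=1$, $|b_i|\le1$, $|u|\le1$ and $x_*=0$. Take $V_i=(x^i-x'^i)^2$, $\Lambda_{ii}=4$, $\Delta_{ij}=|a_{ij}|$, and let $\mu^T$ be the first row of $\sum_{k\ge0}2^{-k-1}\Delta^k$. Then $\mu^T\Delta\le2\mu^T$ and $\mu_1\ge\frac12$. Theorem 5.1 applies with $\kappa=\gamma=2$, for every $N$ and every interconnection graph.

## 6. Two Examples

### 6.1. The size is optimal

The first example is a delay line. The abstraction is allowed any input set.

**Theorem 6.1.** *Let $m\ge1$ and $0<\rho<1$. For every $\varepsilon\le\varepsilon_0(\rho)$ there is a deterministic linear system (2.1), with $m$ inputs and $2m$ outputs, that satisfies Assumption 1 with $c=2/(1-\rho)^2$ and all of whose finite $\varepsilon$-abstractions satisfy*

$$\log|\hat X|\ge\frac m{10}\cdot\frac{\log^2(1/\varepsilon)}{\log(1/\rho)}.$$

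*Proof.* Let $L$ be the largest even integer with $\rho^L\ge\sqrt\varepsilon$, and let $S$ be the cyclic shift of the blocks of $(\mathbb R^m)^{L+1}$. It is orthogonal with determinant one, so $\rho S=e^{A\tau}$ for a real invertible matrix $A$. The matrix $\int_0^\tau e^{As}\mathrm ds=A^{-1}(\rho S-\mathrm{Id})$ is invertible. We can therefore choose the input matrix so that the sampled system is

$$x_t=\rho Sx_{t-1}+[u_t;0;\dots;0],\qquad x_0=0.$$

Let $U$ be the unit ball, and let the output $(y',y'')$ consist of the first and last blocks. Assumption 1 holds with $V=\|x-x'\|^2$, because $\|x_t\|\le1/(1-\rho)$ and $\|\rho a+b\|^2\le\rho\|a\|^2+\|b\|^2/(1-\rho)$. Every run satisfies

$$u_t=y'_t=\rho^{-L}y''_{t+L},\qquad t\in[1;L].\tag{6.1}$$

Let $\mathcal A\subseteq U$ be an $\varepsilon^{1/4}$-separated set with $|\mathcal A|\ge\varepsilon^{-m/4}$. Apply inputs $u_1,\dots,u_L$ that are independent and uniform on $\mathcal A$. Completeness gives an abstract run, coupled with these inputs, such that $\mathbb E\|\hat y'_t-u_t\|\le\varepsilon$ for $t\le L$.

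Keep this run up to time $L$, and continue from $\hat x_L$ with a constant input and fresh randomness. The result is again a run of $\hat\Sigma$. Put $\beta_t=\rho^{-L}\hat y''_{t+L}$. Soundness and (6.1) give $\mathbb E\|\beta_t-\hat y'_t\|\le\sqrt\varepsilon+\varepsilon$, and hence $\mathbb E\|\beta_t-u_t\|\le3\sqrt\varepsilon$. So the point of $\mathcal A$ nearest to $\beta_t$ differs from $u_t$ with probability at most $6\varepsilon^{1/4}$.

By construction, $u_{1:L}$ and $\beta_{1:L}$ are conditionally independent given $\hat x_L$. Write $\mathrm I$ for mutual information. Data processing, the independence of the $u_t$, and Fano's inequality give

$$\log|\hat X|\ge\mathrm I(u_{1:L};\beta_{1:L})\ge\sum_{t=1}^L\mathrm I(u_t;\beta_t)\ge L\Big((1-6\varepsilon^{1/4})\frac m4\log\frac1\varepsilon-\log2\Big).$$

Since $L\ge\frac{\log(1/\varepsilon)}{2\log(1/\rho)}-2$, the claim follows for small $\varepsilon$. ∎

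### 6.2. Simulation functions require tower size

We say that $\hat\Sigma$ *tracks* $\Sigma$ within $\varepsilon$ if there are a run of $\Sigma$ and a run of $\hat\Sigma$ with constant input, *both with respect to the same filtration*, such that $\mathbb E\|y_t-\hat y_t\|\le\varepsilon$ for all large $t$.

A stochastic simulation function [JP09, ZRM15] bounds the error along a joint process of this kind, for every abstract input and in particular for a constant one. The same is true of methods that couple the two transition kernels [HSA17]. The next theorem therefore applies to any time-uniform bound obtained by these methods.

**Theorem 6.2.** *For every $j\ge1$ there is a system (2.1) of dimension $n_j$, with affine resets, no input and one output, that satisfies Assumption 1 with $\rho=\frac12$ and $c=5$ and has the following property. Every finite MDP that tracks it within $\varepsilon_j=2^{-7j-2}$ has at least $\frac12e^{n_j/16}$ states. Moreover,*

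$$n_{j+1}\ge n_j+e^{n_j/16}.$$

By Theorem 3.2, the same system has an $\varepsilon_j$-abstraction with at most $e^{Cj^2}$ states.

*Proof.* *The system.* Let $S_0$ be a singleton. Let $S_k$ be a largest set of functions $S_{k-1}\to\{\pm1\}$ of which any two differ on at least a quarter of $S_{k-1}$. The sets $S_0,\dots,S_3$ have $1,2,4,16$ elements. Greedy selection gives $|S_4|\ge2^{16}/697>94$ and, by Hoeffding's inequality, $|S_k|\ge e^{|S_{k-1}|/8}$. In particular $|S_k|\ge2|S_{k-1}|$ for all $k$. Therefore

$$n_j:=1+\sum_{k<j}|S_k|\le2|S_{j-1}|,\qquad n_{j+1}-n_j=|S_j|\ge e^{n_j/16}.$$

The state is $(v^1,\dots,v^j,y)\in\mathbb R^{n_j}$, with $v^k\in\mathbb R^{S_{k-1}}$, and the output is $y$. There is no drift and no diffusion. For each $a=(a^0,\dots,a^j)\in S_0\times\dots\times S_j$ there is one Poisson process. These have equal rates, summing to $1/\tau$. The jump $a$ performs the simultaneous assignments

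$$y\leftarrow\sum_{k=1}^j4^{-k}v^k(a^{k-1}),\qquad v^k\leftarrow a^k\quad(k\in[1;j]).$$

Initially $v^k\in S_k$ and $y=\sum_k4^{-k}$. Hence at all sampling times $v^k_t\in S_k$ and $y_t=\sum_k4^{-k}b^k_t$ for signs $b^k_t$. Let $v^0_t$ denote the element of $S_0$.

Take

$$V=(y-y')^2+\sum_{k=1}^j2^{-k}\,\frac{\|v^k-v'^k\|^2}{|S_{k-1}|}.$$

By the Cauchy–Schwarz inequality, the mean of $V$ after a common jump is at most $V/6$. So $\mathcal LV\le-\frac5{6\tau}V$, and $e^{-5/6}<\frac12$. Also $V(x_t,x_*)\le4+\frac49$. This proves Assumption 1.

*Decoding the state.* Suppose that $\hat\Sigma$ tracks the system within $\varepsilon_j$. Distinct sign vectors give outputs at least $2\cdot4^{-j}$ apart. Rounding the abstract output therefore defines signs $\hat b^k(\hat x)$ such that, for large $t$,

$$\mathbb P\big(\hat b^k(\hat x_t)\ne b^k_t\big)\le p:=4^j\varepsilon_j.$$

Put $\theta_0=0$ and $\theta_k=32(\theta_{k-1}+p)$. We construct maps $\phi^k:\hat X\to S_k$ such that, for all large $t$,

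$$\mathbb P\big(\phi^k(\hat x_t)\ne v^k_t\big)\le\theta_k.\tag{6.2}$$

The case $k=0$ is trivial. Given $\phi^{k-1}$, put

$$\zeta_t=(v^{k-1}_t,b^k_t),\qquad\hat\zeta(\hat x)=\big(\phi^{k-1}(\hat x),\hat b^k(\hat x)\big).$$

Then $\mathbb P(\hat\zeta(\hat x_t)\ne\zeta_t)\le\theta_{k-1}+p$ for large $t$.

For $v\in S_k$, let $\pi_v$ be the uniform distribution on the graph of $v$, and let $\bar\pi$ be the average of the $\pi_v$. Distinct $\pi_v$ are at total variation distance at least $\frac14$, where $\|\cdot\|_{\rm TV}$ is half the $\ell^1$ norm. Distinguishing zero, one, and at least two jumps in a period, the law of $\zeta_{t+1}$ given $\mathcal F_t$ is

$$e^{-1}\mathbf 1_{\zeta_t}+e^{-1}\pi_{v^k_t}+(1-2e^{-1})\bar\pi,$$

where $\mathbf 1_\zeta$ is a point mass. The law of $\hat\zeta(\hat x_{t+1})$ given the same $\mathcal F_t$ is a function $\hat\pi(\hat x_t)$ of the abstract state. The mean total variation distance between these two conditional laws is at most $\mathbb P(\hat\zeta(\hat x_{t+1})\ne\zeta_{t+1})$. Hence the signed measure

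$$\tilde\pi(\hat x)=e\,\hat\pi(\hat x)-\mathbf 1_{\hat\zeta(\hat x)}-(e-2)\bar\pi$$

satisfies

$$\mathbb E\big\|\tilde\pi(\hat x_t)-\pi_{v^k_t}\big\|_{\rm TV}\le(e+1)(\theta_{k-1}+p)\le4(\theta_{k-1}+p).$$

Let $\phi^k(\hat x)$ be an element $v\in S_k$ for which $\pi_v$ is nearest to $\tilde\pi(\hat x)$. An error requires $\|\tilde\pi(\hat x_t)-\pi_{v^k_t}\|_{\rm TV}\ge\frac18$. Markov's inequality now gives (6.2).

Finally, $\theta_j\le2\cdot32^jp=\frac12$. The law of $v^j_t$ tends to the uniform law on $S_j$, so the range of $\phi^j$ contains at least half of $S_j$. Thus $|\hat X|\ge\frac12|S_j|\ge\frac12e^{n_j/16}$. ∎

## 7. Summary

We have shown that contracting stochastic hybrid systems, including small-gain networks of any size, admit sound and complete finite abstractions whose size does not depend on the dimension of the state. For fixed stability constants, the worst-case number of states is $\exp(\Theta(\log^2(1/\varepsilon)))$. Abstractions certified by simulation functions admit no elementary bound of this kind.

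The guarantee concerns sample-and-hold inputs and mean errors at the sampling times. The numerical constants in the construction are large, and we have not tried to make them practical.

## Appendix

*Proof of Lemma 4.3.* If $G$ and $G'$ arise from $\Psi$ and $\Psi'$ in (4.3), then

$$\sup|G-G'|\le\sum_{u_{1:d},\,b}\mathbb E\,|\Psi(p,b)-\Psi'(p,b)|.$$

Since $L^1$ is separable, the supremum in the lemma can be restricted to a countable set of functions $\Psi$ that does not depend on $\lambda$. It is therefore measurable, also in any parameters of $\lambda$.

For a bounded set $A\subseteq\mathbb R^I$, let

$$\mathfrak R(A)=\mathbb E\sup_{a\in A}\frac1{|I|}\sum_{\alpha\in I}\epsilon_\alpha a_\alpha$$

be its Rademacher average, where the $\epsilon_\alpha$ are independent uniform signs. We use the following standard properties; see [BM02] and [SB14, Chapter 26].

- $\mathfrak R(A\pm A')=\mathfrak R(A)+\mathfrak R(A')$.
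- Applying a $1$-Lipschitz function to each coordinate does not increase $\mathfrak R$. Since $\max\{a,a'\}=\frac12(a+a'+|a-a'|)$, the coordinatewise maxima of elements of $A$ and $A'$ form a set with Rademacher average at most $\mathfrak R(A)+\mathfrak R(A')$.
- A set of means $\mathbb E_\vartheta a^\vartheta$, with $a^\vartheta\in A^\vartheta$ and the law of $\vartheta$ fixed, has Rademacher average at most $\sup_\vartheta\mathfrak R(A^\vartheta)$.
- The constant vectors with value in $[-1,1]$ have Rademacher average at most $|I|^{-1/2}$.

*Step 1.* Fix points $e_\alpha$, $\alpha\in I$. At each node of the tree in (4.3), a function $\Psi$ gives a vector of values indexed by $\alpha$. Its entries differ by at most one, since this holds at the leaves and is preserved by maxima and means. *Normalize* the vector by subtracting its largest entry, so that its entries lie in $[-1,0]$. We bound the Rademacher average of the set of normalized vectors at each node, as $\Psi$ varies.

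At a leaf $p$, the entry $\alpha$ depends only on $\lambda(p,e_\alpha)$. If the label $b$ occurs $n_b$ times, the Rademacher average is at most

$$\frac1{|I|}\sum_b\sqrt{n_b}\le\sqrt{|B|/|I|}.$$

At an expectation node, the normalized vector is the mean of those of the children plus a constant in $[0,1]$. This adds at most $|I|^{-1/2}$.

At a maximum node, the normalized vector is $\max_u(a^u-\beta_u)$, where the $a^u$ are the normalized vectors of the children and the constants $\beta_u\ge0$ have minimum zero. Replacing $\beta_u$ by $\min\{\beta_u,1\}$ does not change this maximum.

Thus one pair of levels turns a bound $\mathfrak r\ge|I|^{-1/2}$ into $|U|(\mathfrak r+2|I|^{-1/2})\le3|U|\mathfrak r$. At the root we obtain

$$\mathfrak r_*=(3|U|)^d\sqrt{|B|/|I|}.$$

*Step 2.* Fix the table $\chi$. The vector $\operatorname{err}_G$ is the mean, over $(s,\omega)$, of the vectors

$$\big(G(\alpha,s,\chi(\alpha,s))-G(\alpha,s,\omega)\big)_{\alpha\in I}.$$

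Each of these is a difference of two normalized root vectors plus a constant in $[-1,1]$. Hence the vectors $\operatorname{err}_G$, $G\in\mathcal G_\lambda$, have Rademacher average at most $3\mathfrak r_*$. The same bound holds for the vectors $Z_G=(|\operatorname{err}_G|-\eta)_+$.

Now let $\chi$ be random. The process $G\mapsto Z_G(\alpha)$ depends only on the row $\chi(\alpha,\cdot)$, and the rows are independent. The symmetrization inequality gives

$$\mathbb E\sup_G\frac1{|I|}\sum_\alpha\big(Z_G(\alpha)-\mathbb EZ_G(\alpha)\big)\le6\mathfrak r_*.$$

For fixed $G$ and $\alpha$, the variable $\operatorname{err}_G(\alpha)$ is a mean of $M$ independent centered variables, each ranging in an interval of length one. Since $Z_G(\alpha)\le1$, Hoeffding's inequality gives

$$\mathbb EZ_G(\alpha)\le\mathbb P\big(|\operatorname{err}_G(\alpha)|>\eta\big)\le2e^{-2M\eta^2}.$$

Adding the last two bounds proves the lemma. ∎

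*Proof of Lemma 4.4.* We first show that the trace laws of $\Gamma$ form a convex, weakly compact set. For a run, let $\pi_t(u_{1:t})\in L^\infty(\nu^{\otimes(t-1)})$ be the conditional probability of the input word $u_{1:t}$ given $\omega_{1:t-1}$. Since each $\omega_t$ is independent of $\mathcal F_{t-1}$,

$$\pi_0=1,\qquad\pi_t\ge0,\qquad\sum_{u_t}\pi_t(u_{1:t})=\pi_{t-1}(u_{1:t-1}).$$

Conversely, every such family is realized by choosing $u_t$ with probabilities $\pi_t/\pi_{t-1}$. These families form a convex set that is compact in the product of the weak-* topologies. The probability of each finite trace is a continuous linear function of the family. This proves the claim. The same argument, with seeds in place of noise, applies to $\hat\Gamma$.

Let $\mathsf b$ be a trace law of one system, and let $\mathcal K$ be the set of trace laws of the other. Let $\mathcal C$ be the convex compact set of all couplings of $\mathsf b$ with elements of $\mathcal K$. Fix $T$, and associate with each coupling the numbers

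$$p_0=\mathbb P(u_{1:T}\ne u'_{1:T}),\qquad p_t=\mathbb P(y_t\ne y'_t),\quad t\in[1;T].$$

For $w_0,\dots,w_T\ge0$, the sum $\sum_{t=0}^Tw_tp_t$ is the mean of a pseudometric on the finite set $(U\times Y)^T$. Every function that is $1$-Lipschitz for this pseudometric is an objective with weights $w_1,\dots,w_T$. Every coupling of the first $T$ symbols extends to a coupling of the whole traces. Hence Kantorovich–Rubinstein duality, the finite-dimensional minimax theorem, and (4.4) give

$$\min_{\mathcal C}\sum_{t=0}^Tw_tp_t=\max_F\Big(\mathbb E_{\mathsf b}F-\max_{\mathsf b'\in\mathcal K}\mathbb E_{\mathsf b'}F\Big)\le\delta\sum_{t=1}^Tw_t,\tag{A.1}$$

where $F$ ranges over the $1$-Lipschitz functions vanishing at a fixed point.

The vectors $(p_0,\dots,p_T)$ form a convex compact set. Suppose it were disjoint from the closed convex set

$$\{p:\ p_0\le0,\ \ p_t\le\delta\text{ for }t\in[1;T]\}.$$

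A strictly separating linear functional would then have nonnegative coefficients and contradict (A.1). So, for every $T$, the couplings with $p_0=0$ and $p_1,\dots,p_T\le\delta$ form a nonempty closed subset of $\mathcal C$. These subsets decrease with $T$, and any point of their intersection is the required coupling. ∎
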